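\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\cl{\operatorname{cl}}
\def\N{{\mathbb N}}
\def\Op{{\mathcal O}}

\begin{document}
\title[Exponentiable spaces and locally compact spaces]
{Exponentiable spaces need not be quotients of locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their comparison of Cartesian closed categories of topological spaces,
M. Escard\'o, J. Lawson and A. Simpson left open whether the quotients of
core-compact (that is, exponentiable) spaces form a larger class than the
quotients of locally compact spaces. The two classes have the same Hausdorff
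members. J. Isbell showed in 1987 that both are larger than the class of
quotients of locally compact Hausdorff spaces.
We settle the problem in ZFC by constructing a core-compact $T_1$ space of
weight $\aleph_1$ which is not a quotient of any locally compact space.
More generally, to each compact Hausdorff space $K$ we assign a continuous
lattice which is the lattice of open sets of a counterexample if and only if
$K$ is not sequential. We also find a proper class of Cartesian closed
categories between the two classes, and a locally compact sober $T_1$ space
which is not a quotient of any locally compact Hausdorff space.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Definitions and Notation}

Our reference for non-Hausdorff topology is \cite{CLD}. No separation axiom
is included in the words \emph{space}, \emph{compact} or \emph{countably
compact}. A space is \emph{locally compact} if each point has a neighborhood
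base of compact sets. The lattice of open sets of $X$ is denoted by $\Op(X)$.
For $U,V\in\Op(X)$ we write $U\ll V$ if every open cover of $V$ has a finite
subfamily covering $U$. The space $X$ is \emph{core-compact} if every open $V$
is the union of the open sets $U\ll V$. This property depends only on the
lattice $\Op(X)$. It holds for locally compact spaces, and it passes to open
subspaces, sums and finite products. The core-compact spaces are exactly the
exponentiable objects of $\mathsf{Top}$ \cite{DK,CLD}.

We write $x\leqslant y$ for $x\in\cl\{y\}$. The symbols ${\uparrow}A$ and
${\downarrow}A$ refer to this preorder, so ${\downarrow}x=\cl\{x\}$, and $A$
is \emph{saturated} if $A={\uparrow}A$. For a space $(X,\tau)$, the family
$\Phi^d$ of its compact saturated sets is a closed base of the \emph{de Groot
dual} $\tau^d$. The compact saturated sets of $\tau^d$ form a closed base
$\Phi^{dd}$ of $\tau^{dd}$, and each $P\in\Phi^{dd}$ satisfies
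$P={\downarrow}P$. The finite intersection property is abbreviated to f.i.p.

A space is \emph{sober} if each irreducible closed set is the closure of a
unique point. The sobrification $X^s$ of $X$ is determined by
$\Op(X^s)\cong\Op(X)$. Every continuous map from $X$ to a sober space factors
through $X\to X^s$, and $X\to X^s$ is an embedding if $X$ is $T_0$. We use two
theorems from \cite{CLD}.
\begin{itemize}
\item[(S1)] A core-compact sober space is locally compact.
\item[(S2)] In a sober space, a closed set which meets every member of a
filter base of compact saturated sets meets the intersection of that filter
base.
\end{itemize}

Let $\mathcal P$ be a class of spaces with a nonempty member. A space $X$ is
\emph{generated by} $\mathcal P$ if a set $P\subseteq X$ is closed whenever
$\varphi^{-1}(P)$ is closed for all continuous $\varphi:Y\to X$ with
$Y\in\mathcal P$. Equivalently, $X$ is a quotient of a sum of members of
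$\mathcal P$. We consider the following classes:
$$
\begin{array}{ll}
H_1: & \text{spaces generated by compact Hausdorff spaces},\\
H_2: & \text{spaces generated by locally compact sober spaces},\\
H_3: & \text{spaces generated by locally compact spaces},\\
H_4: & \text{spaces generated by core-compact spaces},\\
H_c: & \text{spaces generated by compact spaces}.
\end{array}
$$
Thus $H_1,H_2,H_3,H_4$ consist of the quotients of locally compact Hausdorff,
locally compact sober, locally compact, and core-compact spaces, respectively.
A space belongs to $H_c$ if and only if every set whose trace on each compact
subspace is relatively closed is itself closed. We have
$$H_1\subseteq H_2\subseteq H_3\subseteq H_4\cap H_c .$$
A space is \emph{sequential} if its sequentially closed sets are closed. Such
spaces are generated by a convergent sequence and so lie in $H_1$. A space is
\emph{countably tight} if each point of the closure of a set lies in the
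closure of a countable subset of that set. Ordinals carry the order topology
unless another is specified, and $\mathfrak c=2^{\aleph_0}$.

\section{Introduction}

The category $\mathsf{Top}$ is not Cartesian closed. The usual remedy is to
pass to the spaces generated by a suitable class of exponentiable spaces
\cite{Day,Her}. The most common choice gives $H_1$, and the largest possible
choice gives $H_4$. This raises two questions:
\begin{itemize}
\item[(1)] Is every locally compact space a quotient of a locally compact
Hausdorff space, that is, does $H_1=H_3$ hold?
\item[(2)] Is every exponentiable space a quotient of a locally compact space,
that is, does $H_3=H_4$ hold?
\end{itemize}

J. Isbell \cite{Is} answered (1) in the negative in 1987. M. Escard\'o,
J. Lawson and A. Simpson \cite{ELS} made a systematic study of $H_1$, $H_3$
and $H_4$ in 2004. They showed that these categories have the same Hausdorff
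objects and the same finite products, and they left (2) undecided.
Core-compact spaces which are not locally compact have long been known, but
this does not answer (2). The example of K. H. Hofmann and J. D. Lawson
\cite{HL} is second countable and therefore lies in $H_1$. The recent examples
among Scott spaces of dcpos (see the account in \cite{He}) lie there as well,
because all such Scott spaces do \cite{ELS}.

We show that the answer to (2) is negative, and that even
$H_4\subseteq H_c$ fails. Our tool resembles a step in M. M. Kov\'ar's proof of the
identity $\tau^{dd}=\tau^{dddd}$ \cite{Ko}, which builds on a lemma of
B. S. Burdick. Given a filter base of compact sets, Kov\'ar picks a point
$\xi$ common to their saturations and observes that ${\downarrow}\xi$ can be
adjoined without destroying f.i.p. We carry out a similar step in a chain and take
the least possible $\xi$. It forces a semicontinuous function to be constant
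on a large closed set. We apply this to subspaces of a cylinder
$K\times(0,1]$. The idea of thinning out such a cylinder, and of describing
its compact sets by semicontinuous functions, is due to Hofmann and Lawson
\cite{HL}, who took $K=[0,1]$. Theorem~\ref{main} determines exactly which
compact Hausdorff spaces $K$ lead to a counterexample to (2).

In Section 3 we determine all inclusions among the five classes. In particular
$H_1\ne H_2$ and $H_2\ne H_3$. Either inequality implies Isbell's theorem;
what we add to that theorem is that both of them hold.

\section{Main Results}

Let $\Lambda$ be the interval $(0,1]$ with the open sets $(t,1]$,
$0\le t\le1$. Its nonempty closed sets are the sets ${\downarrow}t=(0,t]$, and
a nonempty subset is compact if and only if it has a least element. Hence
$\Lambda$ is sober and locally compact. A map into $\Lambda$ is continuous if
and only if it is lower semicontinuous. The first lemma resembles
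\cite[Lemma 2.2]{Ko}.

\begin{lemma}\label{select}
Let $Z$ be a nonempty countably compact space, $f:Z\to\Lambda$ a continuous
map and $\psi$ a family of closed subsets of $Z$ with f.i.p. Then there is a
closed set $M\subseteq Z$ such that $f$ is constant on $M$ and
$\psi\cup\{M\}$ has f.i.p.
\end{lemma}

\begin{proof}
Extend $\psi$ to a maximal family $\mu$ of closed sets with f.i.p. Then $\mu$
is closed under finite intersections and contains each closed set which meets
all its members. By countable compactness, $\mu$ is therefore closed under
countable intersections.

Let $F\in\mu$, and let $t_n\in f(F)$ be a nonincreasing sequence tending to
$m(F)=\inf f(F)$. The closed sets $F\cap f^{-1}({\downarrow}t_n)$ have a common
point. So the infimum is attained and ${\uparrow}f(F)=[m(F),1]$. Let
$$\xi=\sup_{F\in\mu}m(F)=\min\bigcap_{F\in\mu}{\uparrow}f(F).$$
The closed set $f^{-1}({\downarrow}\xi)$ meets every $F\in\mu$, so it belongs
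to $\mu$. Choose $F_n\in\mu$ with $m(F_n)\to\xi$. Then
$$M=f^{-1}({\downarrow}\xi)\cap\bigcap_{n}F_n$$
belongs to $\mu$, and $f$ takes only the value $\xi$ on $M$.
\end{proof}

\begin{lemma}\label{inj}
Let $Z$ be a countably compact Hausdorff space which admits a continuous
injection $f:Z\to\Lambda$. Then $Z$ is compact and sequential.
\end{lemma}

\begin{proof}
The set $M$ of Lemma~\ref{select} is now a singleton. So every family of
closed sets with f.i.p.\ has a common point, and $Z$ is compact. The same
argument applies to every countably compact subspace of $Z$. Hence all such
subspaces are closed.

Next we show that $Z$ is sequentially compact. Let $(z_n)$ be a sequence and
$F$ the nonempty compact set of its cluster points. Put $U_0=F$. Given a
nonempty relatively open $U_n\subseteq F$, use regularity to choose a nonempty
relatively open $U_{n+1}\subseteq F$ with
$$\cl U_{n+1}\subseteq\{x\in U_n : f(x)>\sup f(U_n)-2^{-n}\}.$$
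The set $\bigcap_nU_n$ is nonempty by compactness, and $f$ is constant on it.
So it is a singleton $\{z\}$. The space $T=F\cup\{z_n:n\in\N\}$ is compact
Hausdorff and $T\smallsetminus F$ is countable. Thus $z$ is a $G_\delta$ point
of $T$ and has a countable neighborhood base in $T$. Since $z$ is a cluster
point of $(z_n)$, some subsequence converges to $z$.

It follows that every sequentially closed subset of $Z$ is sequentially
compact, hence countably compact, hence closed.
\end{proof}

For the rest of this section $K$ is a compact Hausdorff space. For a subspace
$X\subseteq K\times\Lambda$ we denote the projection by $p:X\to K$ and put
$X_k=\{t:(k,t)\in X\}$. We say that $X$ has \emph{dense fibers} if every $X_k$
is dense in $(0,1]$ in the Euclidean sense. The next two lemmas extend
observations of \cite{HL} to arbitrary $K$.

\begin{lemma}\label{dense}
A $T_0$ space $X$ satisfies $\Op(X)\cong\Op(K\times\Lambda)$ if and only if it
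is homeomorphic to a subspace of $K\times\Lambda$ with dense fibers. Every such
subspace is core-compact, and its projection $p$ is an open surjection.
\end{lemma}

\begin{proof}
Let $X$ have dense fibers. Suppose that $U,V$ are open in $K\times\Lambda$ and
$(k,t)\in U\smallsetminus V$. Then
$\{k\}\times(s,t]\subseteq U\smallsetminus V$ for some $s<t$, so $X$ meets
$U\smallsetminus V$. Hence $U\mapsto U\cap X$ is an order isomorphism of
$\Op(K\times\Lambda)$ onto $\Op(X)$. As $K\times\Lambda$ is locally compact,
$X$ is core-compact. Moreover $p(X\cap(W\times(s,1]))=W$ for all
$W\subseteq K$ and $s<1$, so $p$ is open and onto.

Conversely, let $X$ be $T_0$ with $\Op(X)\cong\Op(K\times\Lambda)$. The product
$K\times\Lambda$ is sober, so it is a sobrification of $X$. We may thus regard
$X$ as a subspace on which distinct closed sets have distinct traces. Comparing
$\{k\}\times(0,s]$ with $\{k\}\times(0,t]$, we see that $X_k$ meets $(s,t]$
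whenever $0\le s<t\le1$.
\end{proof}

\begin{lemma}\label{boundary}
Let $C$ be a compact subset of a subspace $X\subseteq K\times\Lambda$. Then
$p(C)$ is closed in $K$, and
$$f_C(k)=\min\{t:(k,t)\in C\}$$
defines a continuous map $f_C:p(C)\to\Lambda$ with $f_C(k)\in X_k$ for all
$k\in p(C)$.
\end{lemma}

\begin{proof}
The set $p(C)$ is compact, hence closed. For $k\in p(C)$ the set
$C\cap p^{-1}(k)$ is nonempty and compact, so the minimum exists. Finally,
$$f_C^{-1}({\downarrow}t)=p\bigl(C\cap(K\times{\downarrow}t)\bigr)$$
is compact, hence closed, for every $t\in\Lambda$.
\end{proof}

Let $D_i$, $i<\mathfrak c$, be the traces on $(0,1]$ of the distinct cosets of
$\mathbb Q$ in $\mathbb R$. They are countable, dense and pairwise disjoint. A
\emph{coloring} of $K$ is an arbitrary function $c:K\to\mathfrak c$. It defines
the space
$$X(K,c)=\{(k,t)\in K\times\Lambda : t\in D_{c(k)}\},$$
which has dense fibers. For every compact $C\subseteq X(K,c)$ and all
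$k,l\in p(C)$, Lemma~\ref{boundary} gives
\begin{equation}\label{colors}
f_C(k)=f_C(l)\quad\Longrightarrow\quad c(k)=c(l).\tag{$*$}
\end{equation}

\begin{lemma}\label{short}
Let $A_0\subseteq K$ be sequentially closed, and let $B\subseteq A_0$ be a
countable set with $\cl B\not\subseteq A_0$. Then there are a non-closed set
$A$ with $B\subseteq A\subseteq A_0$ and a coloring $c$ such that
$A\cap p(C)$ is closed in $K$ for every compact $C\subseteq X(K,c)$.
\end{lemma}

\begin{proof}
Starting from $B$, adjoin one cluster point of each sequence in the set
obtained so far, and repeat this $\omega_1$ times, taking unions at limit
stages. The result is a countably compact set $Z$ with
$B\subseteq Z\subseteq K$ and $|Z|\le\mathfrak c$. Put $A=A_0\cap Z$. This set
contains $B$ but not $\cl B$, so it is not closed. Let $c$ be any coloring
which is injective on $Z$.

Let $C\subseteq X(K,c)$ be compact. The set $Z\cap p(C)$ is closed in $Z$, so
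it is countably compact. By \eqref{colors}, $f_C$ is injective on it.
Lemma~\ref{inj} shows that $Z\cap p(C)$ is compact and sequential. Its subset
$$A\cap p(C)=A_0\cap\bigl(Z\cap p(C)\bigr)$$
is sequentially closed in it. Hence $A\cap p(C)$ is compact, and so it is
closed in $K$.
\end{proof}

\begin{lemma}\label{long}
Let $\kappa$ be a regular uncountable cardinal, and let $g$ be a continuous map
of a closed subspace of $K$ onto $[0,\kappa]$. Then $A=g^{-1}([0,\kappa))$ is
not closed, and there is a coloring $c$ such that $g(A\cap p(C))$ is bounded
below $\kappa$ for every compact $C\subseteq X(K,c)$. In particular, all the
sets $A\cap p(C)$ are closed in $K$.
\end{lemma}

\begin{proof}
The set $A$ is not closed, since $g(A)$ is not compact. It is countably
compact, since each of its countable subsets lies in one of the compact sets
$A_\beta=g^{-1}([0,\beta])$, $\beta<\kappa$. Choose $S\subseteq\kappa$ such
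that both $S$ and $\kappa\smallsetminus S$ are stationary, that is, meet every
closed unbounded subset of $\kappa$. Let $c$ be $1$ on $g^{-1}(S)$ and $0$
elsewhere.

Suppose that $C$ is compact and that $Z=A\cap p(C)$ has unbounded image. Apply
Lemma~\ref{select} to the countably compact space $Z$, the restriction of
$f_C$, and the family
$$\psi=\{Z\cap g^{-1}([\beta,\kappa]) : \beta<\kappa\}.$$
We get a set $M$, closed in $Z$ and hence in $A$, such that $f_C$ is constant
on $M$ and $g(M)$ is unbounded in $\kappa$. Each set
$g(M)\cap[0,\beta]=g(M\cap A_\beta)$ is compact, so $g(M)$ is also closed in
$\kappa$. Therefore $M$ has points of both colors, contrary to \eqref{colors}.

Thus $A\cap p(C)=A_\beta\cap p(C)$ for some $\beta<\kappa$, and this set is
closed.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a compact Hausdorff space, and let $\mathcal R(K)$ be the class of
$T_0$ spaces $X$ with $\Op(X)\cong\Op(K\times\Lambda)$. All members of
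$\mathcal R(K)$ are core-compact, and the following conditions are equivalent:
\begin{itemize}
\item[(i)] $K$ is sequential.
\item[(ii)] Every member of $\mathcal R(K)$ is sequential.
\item[(iii)] Every member of $\mathcal R(K)$ is a quotient of a locally
compact space.
\item[(iv)] Every member of $\mathcal R(K)$ belongs to $H_c$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{dense}, the members of $\mathcal R(K)$ are, up to homeomorphism,
the subspaces of $K\times\Lambda$ with dense fibers, and they are core-compact.

(i)$\Rightarrow$(ii). Let $X$ have dense fibers and let $P\subseteq X$ be
sequentially closed. Put $h(k)=\sup\{t:(k,t)\in P\}$, where
$\sup\varnothing=0$. A sequence $(k_n,t_n)$ converges to $(k,t)$ whenever
$k_n\to k$ and $t\le\liminf t_n$. Taking $k_n=k$, we obtain
$$P=\{(k,t)\in X : t\le h(k)\}.$$
Let $r>0$, $k_n\to k$ and $h(k_n)\ge r$ for all $n$. Choose $(k_n,t_n)\in P$
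with $\liminf t_n\ge r$. Then $(k,t)\in P$ for every $t\in X_k$ with $t\le r$,
and density of $X_k$ gives $h(k)\ge r$. So the set $\{l:h(l)\ge r\}$ is
sequentially closed, hence closed in $K$. Now if $(k,t)\in X\smallsetminus P$
and $h(k)<r<t$, then $\{l:h(l)<r\}\times(r,1]$ is a neighborhood of $(k,t)$
which misses $P$. Thus $P$ is closed.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from
$H_1\subseteq H_3\subseteq H_c$.

(iv)$\Rightarrow$(i). Suppose that $K$ is not sequential. We claim that there
are a non-closed set $A\subseteq K$ and a coloring $c$ such that $A\cap p(C)$
is closed for every compact $C\subseteq X(K,c)$.

If $K$ is countably tight, Lemma~\ref{short} applies to any sequentially
closed set $A_0$ which is not closed. Otherwise we use a theorem of
Arhangel'ski\u\i\ \cite{Ar}: a compact Hausdorff space which is not countably
tight contains points $x_\alpha$, $\alpha<\omega_1$, such that
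$$\cl\{x_\alpha:\alpha<\beta\}\cap\cl\{x_\alpha:\alpha\ge\beta\}=\varnothing
\quad\text{for all }\beta<\omega_1 .$$
Let $K_0=\cl\{x_\alpha:\alpha<\omega_1\}$. The sets
$L_\beta=\cl\{x_\alpha:\alpha\le\beta\}$ increase and are clopen in $K_0$. For
$x\in K_0$ let $g(x)$ be the least $\beta$ with $x\in L_\beta$, and let
$g(x)=\omega_1$ if there is none. Then $g^{-1}([0,\beta])=L_\beta$ for all
$\beta<\omega_1$, so $g:K_0\to[0,\omega_1]$ is continuous. It is onto, because
$g(x_\alpha)=\alpha$ and $K_0$ is compact. Now Lemma~\ref{long} applies, and
the claim is proved.

Put $P=p^{-1}(A)\subseteq X(K,c)$. For each compact $C$, the set
$$P\cap C=p^{-1}\bigl(A\cap p(C)\bigr)\cap C$$
is closed in $C$. But $P$ is not closed, since $p$ is a quotient map and $A$ is
not closed. Hence $X(K,c)\notin H_c$.
\end{proof}

For a space $X$, let $X_\bot$ be obtained by adding to the open subspace $X$
one point whose only neighborhood is the whole space. Then $X_\bot$ is
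compact, and it is core-compact if $X$ is. A quotient map restricts to a
quotient map over each open set. Hence $X_\bot\in H_i$ implies $X\in H_i$ for
$i=3,4$.

\begin{corollary}\label{answer}
There is a core-compact $T_1$ space which does not belong to $H_c$, and there
is a compact core-compact $T_1$ space which is not a quotient of any locally
compact space. Both can be chosen of cardinality and weight $\aleph_1$, and no
smaller weight is possible. In particular, $H_3\ne H_4$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{main} gives a coloring $c$ of $K=[0,\omega_1]$ such
that the core-compact space $X=X(K,c)$ is not in $H_c$. Then
$X_\bot\notin H_3$. Both spaces have cardinality $\aleph_1$ and weight at most
$\aleph_1$.

To obtain the $T_1$ axiom, for any space $Y$ let $Y^\sharp$ be the set
$Y\times\N$ with the base consisting of the sets
$(U\times\N)\smallsetminus F$, where $U$ is open and $F$ is finite. This is a
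$T_1$ space, and the projection $Y^\sharp\to Y$ is a continuous open
surjection. If $U\ll V$ in $Y$, then
$$(U\times\N)\smallsetminus F\ \ll\ (V\times\N)\smallsetminus F .$$
Indeed, if basic sets $(V_i\times\N)\smallsetminus F_i$ cover the right side,
then the $V_i$ cover $V$, so finitely many of them cover $U$. The corresponding
basic sets cover all but finitely many points of the left side. It follows
that $Y^\sharp$ is core-compact if $Y$ is, and compact if $Y$ is.

Since $H_c$ and $H_3$ are closed under quotients, $X^\sharp$ and
$(X_\bot)^\sharp$ are the required spaces. Finally, every space of countable
weight is sequential and so belongs to $H_1$.
\end{proof}

\section{Notes on the Classes of Generated Spaces}

We first measure the gap between $H_3$ and $H_4$. For a regular uncountable
cardinal $\kappa$, let $H(\kappa)$ be the class generated by the products
$Y\times Z$, where $Y$ is locally compact and $Z$ is core-compact with
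$|Z|<\kappa$. We use the following theorem (\cite{Day}, \cite[Section 3]{ELS}):
the spaces generated by a class of core-compact spaces which is closed under
finite products form a Cartesian closed coreflective subcategory of
$\mathsf{Top}$.

\begin{proposition}\label{class}
The classes $H(\kappa)$ are Cartesian closed coreflective subcategories of
$\mathsf{Top}$, and for regular uncountable $\kappa<\lambda$ we have
$$H_3\subsetneq H(\kappa)\subsetneq H(\lambda)\subsetneq H_4 .$$
Their union is $H_4$. Consequently $H_4$ is not generated by the locally
compact spaces together with any set of further spaces.
\end{proposition}

\begin{proof}
The first assertion follows from the quoted theorem. The inclusions, apart
from their strictness, and the assertion about the union are immediate.

Apply Lemma~\ref{long} to $K=[0,\kappa]$ and the identity map, and let
$X=X(K,c)$. Since $|X|=\kappa$, we have $X\in H(\lambda)$. The set
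$P=p^{-1}([0,\kappa))$ is not closed in $X$. Let $\varphi:Y\times Z\to X$ be
continuous, where $Y$ is locally compact and $|Z|<\kappa$, and let
$N\subseteq Y$ be compact. For each $z\in Z$ the set
$p\varphi(N\times\{z\})\cap[0,\kappa)$ is bounded below $\kappa$. By regularity
these sets have a common bound $\beta<\kappa$. So on $N\times Z$ the set
$\varphi^{-1}(P)$ coincides with the closed set $(p\varphi)^{-1}([0,\beta])$.
The interiors of the sets $N\times Z$ cover $Y\times Z$, so $\varphi^{-1}(P)$
is closed. Hence $X\notin H(\kappa)$.

This proves that the chain of the classes $H(\kappa)$ is strictly increasing,
and that $H_3\ne H(\kappa)$ for $\kappa>\aleph_1$.
For $\kappa=\aleph_1$ we assert only $H_3\subseteq H(\aleph_1)$, and the first
sign in the display is to be read in that way (see Question~\ref{q}).
Finally, every set of members of $H_4$ lies in a single $H(\kappa)$, which
gives the last assertion.
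\end{proof}

The second de Groot dual provides another way of telling $H_3$ from $H_4$.
Example~\ref{exdual} will show that the next statement fails for core-compact
spaces.

\begin{proposition}\label{dual}
If $(X,\tau)\in H_3$, then $\tau^{dd}\subseteq\tau$.
\end{proposition}

\begin{proof}
Let $P\in\Phi^{dd}$, let $\varphi:Y\to X$ be continuous with $Y$ locally
compact, and let $y\in\cl\varphi^{-1}(P)$. As $N$ runs over the compact
neighborhoods of $y$, the sets ${\uparrow}\varphi(N)$ form a filter base in
$\Phi^d$ whose members meet $P$. So some $\xi\in P$ lies in all of them. The
closed set $\varphi^{-1}({\downarrow}\xi)$ then meets every $N$ and therefore
contains $y$. Hence $\varphi(y)\in{\downarrow}\xi\subseteq P$. Thus every such
$\varphi^{-1}(P)$ is closed, and so is $P$.
\end{proof}

No counterexample to (2) can be sober, for the following simple reason.

\begin{proposition}\label{sober}
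Every sober member of $H_4$ belongs to $H_2$.
\end{proposition}

\begin{proof}
A continuous map from a core-compact space $Y$ to a sober space factors through
$Y^s$, which is locally compact by (S1).
\end{proof}

It remains to decide whether the sober members of $H_4$ already lie in $H_1$.
We work over the remainder $\N^*=\beta\N\smallsetminus\N$. Its clopen sets are
the sets $B^*=\cl_{\beta\N}B\smallsetminus\N$ with $B\subseteq\N$, and the
nonempty ones are homeomorphic to $\N^*$. We need two classical facts.
\begin{itemize}
\item[(N1)] If two disjoint subsets of $\N^*$ are countable unions of clopen
sets, then some clopen set contains the first and misses the second.
\item[(N2)] (Hausdorff \cite{Ha}.) There are increasing families
$(U_\alpha)_{\alpha<\omega_1}$ and $(V_\alpha)_{\alpha<\omega_1}$ of clopen
subsets of $\N^*$ whose unions are disjoint but cannot be separated in this way
by a clopen set.
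\end{itemize}
The recursion in the next proof follows the pattern of the contraction
principle for ultrametric spaces \cite{PC}.

\begin{lemma}\label{open}
There are a zero-dimensional compact Hausdorff space $T$ and a continuous open
surjection $\pi:T\to\N^*$ which has no continuous section over any nonempty
clopen set.
\end{lemma}

\begin{proof}
Let $2$ denote the discrete group with two elements. With the families from
(N2), put
$$E_\alpha=U_\alpha\cup V_\alpha,\qquad
O_\alpha=\bigcup_{\beta<\alpha}E_\beta,\qquad
O=\bigcup_{\alpha<\omega_1}E_\alpha .$$
Let $\Gamma$ be the set of continuous maps $O\to2$. The characteristic function
$w\in\Gamma$ of $\bigcup_\alpha U_\alpha$ has no continuous extension to
$\N^*$. Write $g\equiv_\alpha h$ if $g,h\in\Gamma$ agree on $O_\alpha$. Let
$T_0$ consist of those $(u,y)\in\N^*\times2^\Gamma$ for which
$$y(g)+g(u)=y(h)+h(u)\quad
\text{whenever }\alpha<\omega_1,\ u\in E_\alpha,\ g\equiv_\alpha h .$$
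Each of these conditions defines a closed set, so $T_0$ is compact. The
projection $\pi_0:T_0\to\N^*$ is onto: for $u\in O$ take $y(g)=g(u)$, and for
$u\notin O$ there is no condition.

\emph{The map $\pi_0$ is open.} For distinct $g,h\in\Gamma$ let $\delta(g,h)$
be the least $\delta$ such that $g$ and $h$ differ on $E_\delta$. Then
$g\equiv_\alpha h$ if and only if $\alpha\le\delta(g,h)$. For $u\in O$ let
$\alpha(u)$ be the least $\alpha$ with $u\in E_\alpha$. The conditions at $u$
say exactly that $g\mapsto y(g)+g(u)$ is constant on each class of the
equivalence $\equiv_{\alpha(u)}$. Distinct $g,h$ lie in the same class if and
only if $u\in E_{\delta(g,h)}$.

Now fix a finite $\Gamma_0\subseteq\Gamma$ and a map $v:\Gamma_0\to2$. For any
$u\in\N^*$, the map $v$ extends to some $y$ with $(u,y)\in T_0$ if and only if
$$u\in E_{\delta(g,h)}\ \Longrightarrow\ v(g)+g(u)=v(h)+h(u)$$
for all distinct $g,h\in\Gamma_0$. These finitely many conditions define a
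clopen subset of $\N^*$. So $\pi_0$ maps basic open sets to open sets.

\emph{The map $\pi_0$ has no continuous section.} A section would give
continuous maps $s_g:\N^*\to2$, $g\in\Gamma$, such that $s_g+g=s_h+h$ on
$E_\alpha$ whenever $g\equiv_\alpha h$. Define $\Theta:\Gamma\to\Gamma$ by
$\Theta(g)=g+s_g|_O+w$. Then
\begin{equation}\label{contract}
g\equiv_\alpha h\quad\Longrightarrow\quad
\Theta(g)=\Theta(h)\text{ on }E_\alpha .\tag{$**$}
\end{equation}
We construct $g_\alpha\in\Gamma$, $\alpha<\omega_1$, such that
$\Theta(g_\alpha)=g_\alpha$ on $E_\alpha$ and $g_\alpha=g_\beta$ on $E_\beta$
for all $\beta<\alpha$. At stage $\alpha$ the restrictions
$g_\beta|_{E_\beta}$, $\beta<\alpha$, form a continuous map $O_\alpha\to2$. By
(N1) it extends continuously to $\N^*$, and so to some $h\in\Gamma$. Put
$g_\alpha=\Theta(h)$. For $\beta<\alpha$ we have $h\equiv_\beta g_\beta$, so
\eqref{contract} gives $g_\alpha=\Theta(g_\beta)=g_\beta$ on $E_\beta$. Hence
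$g_\alpha\equiv_\alpha h$, and \eqref{contract} gives
$\Theta(g_\alpha)=\Theta(h)=g_\alpha$ on $E_\alpha$. This completes the
recursion.

Let $g\in\Gamma$ agree with $g_\alpha$ on $E_\alpha$ for every $\alpha$. By
\eqref{contract}, $\Theta(g)=g$. This says that $s_g$ extends $w$, which is
impossible.

\emph{Construction of $T$.} For each nonempty clopen $V\subseteq\N^*$ let
$\pi_V:T_V\to\N^*$ be the sum of a copy of $\pi_0$ over $V$ and the identity
of $\N^*\smallsetminus V$. Let $T\subseteq\prod_VT_V$ be the fiber product of
these maps, and let $\pi:T\to\N^*$ be its projection. Then $T$ is a
zero-dimensional compact Hausdorff space and $\pi$ is onto. A basic open subset
of $T$ is given by open sets $W_i\subseteq T_{V_i}$ in finitely many distinct
coordinates, and its image is the open set $\bigcap_i\pi_{V_i}(W_i)$. A
continuous section of $\pi$ over $V$ would give one of $\pi_V$ over $V$, and
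hence one of $\pi_0$.
\end{proof}

\begin{theorem}\label{soberex}
There is a compact sober $T_1$ space with a base of compact open sets which is
not a quotient of any locally compact Hausdorff space. In particular,
$H_1\ne H_2$.
\end{theorem}

\begin{proof}
Take $\pi:T\to\N^*$ from Lemma~\ref{open}, and note that $\pi$ maps clopen sets
to clopen sets. On the disjoint union $X=\N\cup T$ consider the sets
$$B\cup W,\qquad B\subseteq\N,\quad W\subseteq T\text{ clopen},\quad
B^*=\pi(W).$$
They include $X$ and all finite subsets of $\N$. Given two of them, $B\cup W$
and $B'\cup W'$, the clopen set $\pi(W\cap W')$ equals $D^*$ for some
$D\subseteq B\cap B'$. So these sets form a base of a topology. In it the
singletons of $\N$ are clopen, $\N$ is dense, and $T$ is a closed subspace with
its original topology. Hence $X$ is $T_1$. An irreducible closed set is either
a singleton of $\N$ or lies in the Hausdorff space $T$. So $X$ is sober.

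Each basic set $B\cup W$ is compact. Indeed, from a cover by basic sets choose
finitely many members $B_i\cup W_i$ which cover $W$. Then
$B^*\subseteq\bigcup_iB_i^*$, so they leave only finitely many points of $B$
uncovered.

Let $\varphi:Y\to X$ be continuous with $Y$ compact Hausdorff, and suppose that
$B=\varphi(Y)\cap\N$ is infinite. Choose $y_n\in\varphi^{-1}(n)$ for $n\in B$,
extend $n\mapsto y_n$ continuously to $\beta B=B\cup B^*$, and compose with
$\varphi$. We get a continuous map $\sigma:\beta B\to X$ with $\sigma(n)=n$ for
$n\in B$. Every $u\in B^*$, regarded as a free ultrafilter on $\N$, converges
in $X$ to $\sigma(u)$. So $\sigma(u)\in T$. If $\pi\sigma(u)\in D^*$, then
$D\cup\pi^{-1}(D^*)$ is a neighborhood of $\sigma(u)$, so $D\in u$. Hence
$\pi\sigma(u)=u$. Thus $\sigma$ gives a continuous section of $\pi$ over
$B^*$, a contradiction.

So $\varphi(Y)\cap\N$ is finite and $\varphi^{-1}(\N)$ is closed, for every
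such $\varphi$. Since $\N$ is not closed in $X$, we have $X\notin H_1$.
\end{proof}

\begin{corollary}
All inclusions in Diagram 1 are proper, and the classes $H_4$ and $H_c$ are
incomparable. On sober spaces, $H_2$, $H_3$ and $H_4$ coincide and are strictly
larger than $H_1$.
\end{corollary}

$$
\begin{array}{ccccccccc}
H_1&\subset&H_2&\subset&H_3&\subset&H_4\cap H_c&\subset&H_4\\
&&&&&&\cap&&\\
&&&&&&H_c&&
\end{array}
$$
\centerline{\bf Diagram 1.}
\smallskip

\begin{proof}
Theorem~\ref{soberex} gives a sober space in $H_2\smallsetminus H_1$.
Corollary~\ref{answer} gives spaces in $(H_4\cap H_c)\smallsetminus H_3$ and in
$H_4\smallsetminus H_c$. Examples \ref{exnoeth} and \ref{excompact} below give
spaces in $H_3\smallsetminus H_2$ and in $H_c\smallsetminus H_4$. The last
assertion now follows from Proposition~\ref{sober}.
\end{proof}

Corollary~\ref{answer} finds the least weight of a counterexample to (2), but
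not its least cardinality.

\begin{question}\label{q}
Is every countable core-compact space a quotient of a locally compact space?
Equivalently, is $H(\aleph_1)=H_3$?
\end{question}

\section{Examples}

The first example is a counterexample to (2) whose definition involves no
choices. The next two complete Diagram 1, and the last concerns the second
dual.

\begin{example}
Let $X$ be the subspace of $[0,\omega_2]\times\Lambda$ consisting of the pairs
$(\alpha,t)$ such that $t\in\mathbb Q$ if $\alpha$ has cofinality $\omega$, and
$t\in\sqrt2+\mathbb Q$ otherwise. The ordinals of cofinality $\omega$ and those
of cofinality $\omega_1$ form stationary subsets of $\omega_2$. So this
coloring can be used in Lemma~\ref{long}. Hence $X$ is core-compact, and the
fiber over $\omega_2$ is not open although its trace on every compact subspace
is relatively open.
\end{example}

\begin{example}\label{exnoeth}
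Let $X=[0,\omega_1]$, with the closed sets $X$ and $[0,\alpha)\cup F$, where
$\alpha<\omega_1$ and $F$ is finite. There is no infinite strictly decreasing
sequence of closed sets. So all subsets are compact, and $X$ is a locally
compact $T_1$ space. The set $P=[0,\omega_1)$ is not closed.

Let $\varphi:Y\to X$ be continuous with $Y$ locally compact and sober. Suppose
that $y\in\cl\varphi^{-1}(P)$ and $\varphi(y)=\omega_1$. Choose inductively
countable ordinals $\alpha_0<\alpha_1<\cdots$ and compact saturated
neighborhoods $N_0\supseteq N_1\supseteq\cdots$ of $y$ such that
$\varphi(N_n)$ misses $[0,\alpha_n)$ and meets $[0,\alpha_{n+1})$. Put
$\alpha=\sup_n\alpha_n$. The closed set $\varphi^{-1}([0,\alpha))$ meets every
$N_n$ and misses $\bigcap_nN_n$, contrary to (S2). So $\varphi^{-1}(P)$ is
always closed, and $X\in H_3\smallsetminus H_2$.
\end{example}

\begin{example}\label{excompact}
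Let $Z=\N\cup\{u\}\subseteq\beta\N$, where $u\in\N^*$. This Hausdorff space is
not discrete and its compact subsets are finite, so $Z\notin H_c$. By
Proposition~\ref{sober}, $Z\notin H_4$. Hence the compact space $Z_\bot$
belongs to $H_c\smallsetminus H_4$.
\end{example}

\begin{example}\label{exdual}
Apply Lemma~\ref{short} to $K=\beta\N$ and $A_0=B=\N$. We obtain a core-compact
space $(X,\tau)=X(\beta\N,c)$ in which $p(C)\cap\N$ is finite for every compact
$C$. For $n\in\N$ choose $t_n\in X_n$ with $t_n>1/2$, and put
$$P={\downarrow}\{(n,t_n):n\in\N\}.$$
Let $\zeta\subseteq\Phi^d$ be a nonempty family such that $\{P\}\cup\zeta$ has
f.i.p. The sets $\{n:(n,t_n)\in Q\}$, $Q\in\zeta$, are finite. They have
f.i.p., because the members of $\zeta$ are saturated. So they have a common
element, and $P$ meets $\bigcap\zeta$. Hence $P\in\Phi^{dd}$. On the other
hand, every $(u,t)\in X$ with $u\in\N^*$ and $t\le1/2$ lies in
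$\cl P\smallsetminus P$. Thus $\tau^{dd}\not\subseteq\tau$, and
Proposition~\ref{dual} does not extend from $H_3$ to $H_4$.
\end{example}

\end{document}
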